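\documentclass[10pt, a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Singular varieties with one apparent double point]
{Boundedness and unboundedness of singular varieties with one apparent double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every dimension $n\geq 3$ there are projectively normal varieties with one apparent double point and arbitrarily large degree, contrary to an expectation of Ciliberto and Russo.
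We also prove that the degree is bounded in terms of $n$ whenever the variety is not covered by the tangent spaces at its singular points.
\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset \P^{2n+1}$ be a variety of dimension $n$.
Its {\it number of apparent double points} $\delta(X)$ is the number of secant lines of $X$ through a general point of $\P^{2n+1}$.
If $\delta(X)=1$, then $X$ is called an {\it OADP variety}.
Such varieties are rational \cite{CMR}, and they serve as a tool in rationality constructions (see \cite{TZ} for a recent instance).
Smooth OADP varieties are classified in dimension two by Severi and Russo \cite{S, R}, in dimension three by Ciliberto--Mella--Russo \cite{CMR}, and in degree at most $2n+4$ by Alzati--Russo \cite{AR}.
Singular ones are studied by Ciliberto--Russo \cite{CR} and Cesca Filho \cite{Ce}.
A construction of Verra gives OADP varieties of unbounded degree in every dimension $n\geq 2$.
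On the evidence of curves and surfaces, Ciliberto and Russo \cite[Introduction]{CR} suggest that {\it normal} OADP varieties of a given dimension have bounded degree, and hence form finitely many families.

We show that this fails in every dimension beyond two:

\begin{thm}\label{t1}
For all $n\geq 3$ and $e\geq 1$, there is an OADP variety $X\subset \P^{2n+1}$ of degree $(n+1)(e+1)$ which is projectively normal, arithmetically Cohen--Macaulay, and smooth away from a line.
\end{thm}

The examples are instances of Verra's construction. What is new is that they can be chosen normal.

Boundedness does hold when normality is replaced by a condition on the closed set
\[
\Theta(X)=\bigcup_{z\in \Sing(X)}T_{z}X\subset \P^{2n+1},
\]
where $T_{z}X$ is the embedded Zariski tangent space.

\begin{thm}\label{t2}
Let $X\subset \P^{2n+1}$ be a variety of dimension $n\geq 1$ with $\delta=\delta(X)>0$.
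Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\dim \Theta(X)<2n$;
\item[(ii)] $\delta=1$ and $X\not\subset \Theta(X)$.
\end{enumerate}
Then $\deg X\leq 2(8\delta+4n+2)^{n(n+1)}$.
\end{thm}

\begin{cor}\label{c1}
For each $n$, the $n$-dimensional OADP varieties of the following kinds form finitely many families:
\begin{enumerate}
\item[(a)] normal varieties with hypersurface singularities;
\item[(b)] local complete intersections with rational singularities;
\item[(c)] varieties with isolated singularities of embedding dimension at most $2n$.
\end{enumerate}
In cases {\rm (a)} and {\rm (b)}, the same holds for any fixed positive value of $\delta$.
\end{cor}

\begin{rem}
The inequality in (i) cannot be weakened to $\dim\Theta(X)\leq 2n$ when $n\geq 3$ (Proposition \ref{p2}).
We do not know whether (b) holds without the complete intersection assumption, or whether (c) holds in embedding dimension $2n+1$.
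We make no attempt to optimize the bound on the degree.
\end{rem}

The proof of Theorem \ref{t2} compares two estimates for the genus of the double curve of the projection from a general line.
The curve has gonality at most $2\delta$, which bounds its genus from above.
A divisor with large multiplicity along the diagonal of $X\times X$ bounds it from below.

Section 2 contains the proof of Theorem \ref{t1}.
Section 3 is devoted to the double curve, and Section 4 to multiplicities along the diagonal.
In Section 5, we deduce Theorem \ref{t2} from an inequality valid for arbitrary singularities.
Section 6 treats the borderline case $\dim\Theta(X)=2n$.

We work over $\C$. Varieties are irreducible and reduced, and $\dim\emptyset=-1$.

\begin{nota}
\leavevmode
\begin{itemize}
\item Projective spaces and projective bundles parametrize lines. We write $\P^{2n+1}=\P(V)$.
\item The affine cone over a projective variety $Z$ is $\widehat{Z}$. A secant line of $Z$ is a line through two distinct points of $Z$.
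\item For a divisor $A$ on a smooth projective $n$-fold, $\vol(A)=\lim_{j\to\infty} n!\,h^{0}(jA)/j^{n}$. The limit exists by \cite[Example 11.4.7]{L}.
\item For a divisor $D$ on a variety $Y$, we write $D_{1}, D_{2}$ for its pullbacks by the two projections to $Y\times Y$, or to any variety over $Y\times Y$.
\end{itemize}
\end{nota}

\section{Proof of Theorem \ref{t1}}
Verra's construction (see \cite{CR}) takes a cone over an OADP variety of smaller dimension and chooses a linear subspace in each ruling.
We make this choice by means of a single equation on an arithmetically Cohen--Macaulay cone, so that Serre's criterion applies.
The base of the cone is a classical example of Edge \cite{E}.

\begin{lem}\label{l1}
Let $n\geq 2$, and let $Z\subset \P^{1}\times \P^{n-1}\subset \P^{2n-1}$ be a general divisor of type $(2,1)$.
Then $Z$ is a smooth arithmetically Cohen--Macaulay variety of dimension $n-1$ and degree $n+1$.
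A general vector of $\C^{2n}$ is the sum of two vectors of $\widehat{Z}$ in exactly one way, up to order.
\end{lem}
\begin{proof}
The variety $Z$ is smooth and non-degenerate, of codimension $n$ and degree $n+1$.
It has minimal degree, so it is arithmetically Cohen--Macaulay \cite{EH}.
A general tensor $q\in \C^{2}\otimes \C^{n}$ has rank two, and lies in $\C^{2}\otimes N$ for a unique plane $N\subset \C^{n}$.
Any two tensors of rank one with sum $q$ lie in $\C^{2}\otimes N$.
The intersection $Z\cap(\P^{1}\times \P(N))$ is a twisted cubic, and $[q]$ is a general point of its span.
Exactly one secant line of the cubic passes through $[q]$, and it meets the cubic in two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $Z$ be as in Lemma \ref{l1}, and let $S$ be its homogeneous coordinate ring.
We write $V=\C^{2}\oplus \C^{2n}$, with coordinates $u_{0},u_{1}$ on the first summand.
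Then $W=\Proj S[u_{0},u_{1}]$ is the cone over $Z$ whose vertex is the line $\ell=\P(\C^{2})$.
We choose general elements $a,b\in S_{e}$ and $c\in S_{e+1}$, and put
\[
f=u_{0}a+u_{1}b+c,\qquad R=S[u_{0},u_{1}]/(f),\qquad X=\Proj R.
\]

\noindent
{\it Step} 1: The ring $R$ is a normal Cohen--Macaulay domain.

Since $S[u_{0},u_{1}]$ is a Cohen--Macaulay domain, $R$ is Cohen--Macaulay of dimension $n+1$, and $\deg X=(n+1)(e+1)$.
The variety $W\setminus \ell$ is smooth.
As $a,b,c$ vary, the forms $f$ have no common zero on it.
Hence $X\setminus \ell$ is smooth by Bertini's theorem.
The singular locus of $\Spec R$ therefore lies in the plane $\widehat{\ell}$, which has codimension $n-1\geq 2$.
By Serre's criterion, $R$ is normal.
Its spectrum is a cone, hence connected, so $R$ is a domain.

\smallskip
\noindent
{\it Step} 2: We have $\delta(X)=1$.

Let $p=(u,q)\in V$ be general.
It suffices to show that $p$ is the sum of two vectors of $\widehat{X}$ in exactly one way, up to order.
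Write $q=z+z'$ with $z,z'\in \widehat{Z}$.
Since $\widehat{X}\subset \C^{2}\times\widehat{Z}$, Lemma \ref{l1} shows that every such decomposition of $p$ has the form
\[
p=(v,z)+(u-v,z'),\qquad v=(v_{0},v_{1})\in \C^{2}.
\]
The two summands belong to $\widehat{X}$ if and only if
\begin{align*}
v_{0}a(z)+v_{1}b(z)&=-c(z),\\
v_{0}a(z')+v_{1}b(z')&=c(z')+u_{0}a(z')+u_{1}b(z').
\end{align*}
The addition map $\widehat{Z}\times\widehat{Z}\to \C^{2n}$ is a dominant map between varieties of the same dimension.
Thus $(z,z')$ is a general point of $\widehat{Z}\times\widehat{Z}$.
As $a$ and $b$ are linearly independent, the determinant $a(z)b(z')-a(z')b(z)$ is non-zero.
So the system has exactly one solution.
\end{proof}

\begin{rem}
For $e\geq 2$, all the equations of $X$ vanish to order at least two along $\ell$.
Hence $\Theta(X)=\P^{2n+1}$ in these examples.
\end{rem}

\section{The double curve of the projection from a line}\label{s3}
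In Sections 3--5, $X\subset \P^{2n+1}$ is a variety of dimension $n\geq 1$ and degree $d$ with $\delta=\delta(X)>0$.
In particular, $X$ is non-degenerate of codimension at least two.

We use the ruled join, as in \cite{FOV}.
Let $\nu\colon Y\to X$ be a projective resolution which is an isomorphism over the smooth locus $X^{sm}$, and on which the Gauss map becomes a morphism $\gamma\colon Y\to \mathbb{G}(n,2n+1)$.
Let $H$ be the pullback of the hyperplane class, and put
\[
K=K_{Y},\qquad A=K+(n+1)H.
\]
Let $P=\P(\O(-H_{1})\oplus \O(-H_{2}))\to Y\times Y$, and let $\xi$ be the class of $\O_{P}(1)$.
A point of $P$ consists of $(y_{1},y_{2})\in Y\times Y$ and a point $[v_{1}:v_{2}]\in \P(V\oplus V)$, where $v_{i}$ lies on the line $\nu(y_{i})\subset V$.
The class $\xi$ is pulled back from $\P(V\oplus V)$.

Consider the dominant rational map $P\dashrightarrow \P^{2n+1}$ given by $[v_{1}-v_{2}]$.
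Its base scheme is defined by $v_{1}=v_{2}$, and lies over the diagonal of $X\times X$.
Over $X^{sm}$, the base scheme is smooth and isomorphic to $X^{sm}$.
Its normal space at $x$ is identified with $\widehat{T_{x}X}$ by the difference map.

We blow up the base scheme, and resolve the singularities of the blow-up without changing its smooth locus.
This gives a smooth projective variety $U$ of dimension $2n+1$ and a surjective morphism $\varphi\colon U\to \P^{2n+1}$.
If $L$ is the pullback of the hyperplane class by $\varphi$, then
\begin{equation}\label{e1}
\xi=L+F_{0}+F'
\end{equation}
on $U$.
Here $F_{0}$ is the exceptional prime divisor dominating the diagonal of $Y\times Y$.
Its fiber over $x\in X^{sm}$ is mapped isomorphically onto $T_{x}X$ by $\varphi$.
The divisor $F'$ is effective, and lies over $\{(z,z)\mid z\in \Sing(X)\}$.

Let $\Sigma\subset U$ be the inverse image of a general line of $\P^{2n+1}$.
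By Bertini's theorem, it is a smooth irreducible curve of class $L^{2n}$.
Since $L$ is nef, every effective divisor has non-negative degree on $\Sigma$.
We put
\[
m=\xi\cdot \Sigma,\qquad \omega=F_{0}\cdot \Sigma,\qquad \sigma=F'\cdot \Sigma.
\]

By the trisecant lemma, a general secant line meets $X$ in exactly two points.
The fiber of $\varphi$ over a general point $p$ avoids any given proper closed subset of $U$.
It therefore consists of $2\delta$ points, one for each ordered pair $(x,y)$ of distinct points of $X$ on a line through $p$.
Thus $L\cdot\Sigma=L^{2n+1}=2\delta$, and (\ref{e1}) gives
\begin{equation}\label{e2}
m=2\delta+\omega+\sigma.
\end{equation}
For smooth $X$, this is the inductive step in Severi's double point formula \cite{S} (see also \cite{CO}).

\begin{lem}\label{l2}
We have $d^{2}\leq m^{n+1}/(2\delta)^{n}$.
\end{lem}
\begin{proof}
Put $e_{j}=\xi^{j}\cdot L^{2n+1-j}$, so that $e_{0}=2\delta$ and $e_{1}=m$.
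The classes $\xi$ and $L$ are nef and big.
The Khovanskii--Teissier inequalities $e_{j}^{2}\geq e_{j-1}e_{j+1}$ \cite[Section 1.6]{L} give $e_{n+1}\leq e_{1}^{n+1}/e_{0}^{n}$.

The image of $F_{0}+F'$ in $\P(V\oplus V)$ is $\{[v:v]\mid [v]\in X\}$, which has dimension $n$.
Hence $\xi^{n+1}\cdot(F_{0}+F')=0$, and
\[
e_{n+1}=\xi^{2n+1}=\sum_{i+j=2n}H_{1}^{i}\cdot H_{2}^{j}=d^{2},
\]
where the sum is computed on $Y\times Y$.
\end{proof}

\begin{lem}\label{l3}
We have $(A_{1}+A_{2})\cdot \Sigma\leq (4\delta+2n)m$.
\end{lem}
\begin{proof}
The divisor $\{v_{i}=0\}\subset P$ has class $\xi-H_{i}$.
It is disjoint from the base scheme, and $\varphi$ maps it into $X$.
A general line misses $X$, so
\[
H_{1}\cdot \Sigma=H_{2}\cdot \Sigma=m.
\]
We have $K_{P}=K_{1}+K_{2}+H_{1}+H_{2}-2\xi$, and $K_{U/P}$ is effective.
If $g$ is the genus of $\Sigma$, adjunction gives
\begin{equation}\label{e3}
2g-2=(K_{U}+2nL)\cdot \Sigma\geq (K_{1}+K_{2})\cdot \Sigma.
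\end{equation}

Next we bound $g$ by the classical argument of Castelnuovo and Severi.
The map $\varphi|_{\Sigma}\colon \Sigma\to \P^{1}$ has degree $2\delta$.
Consider the $2\delta$ pairs $(x,y)$ over a general point $p$ of the line.
Their first entries are distinct, because $x$ and $p$ determine the secant line and hence $y$.
Choose a ratio of two linear forms which takes distinct finite values at these $2\delta$ points of $X$.
By the first projection, it defines a map $\psi\colon \Sigma\to \P^{1}$ of degree at most $H_{1}\cdot\Sigma=m$.
Since $\psi$ separates the points of a reduced fiber of $\varphi|_{\Sigma}$, the map $(\varphi,\psi)\colon \Sigma\to \P^{1}\times \P^{1}$ is birational onto its image.
Therefore $g\leq (2\delta-1)(m-1)$.
Together with (\ref{e3}), this gives
\[
(A_{1}+A_{2})\cdot \Sigma\leq 2(2\delta-1)m+2(n+1)m=(4\delta+2n)m.\qedhere
\]
\end{proof}

\begin{lem}\label{l4}
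Under either hypothesis of Theorem \ref{t2}, we have $\sigma=0$.
\end{lem}
\begin{proof}
We first check that $\varphi(F')\subset \Theta(X)$.
The image of a point of $F'$ over $(z,z)$ is a limit of points $[v_{1}-v_{2}]$, where $v_{1}\neq v_{2}$ are vectors of $\widehat{X}$ tending to one non-zero vector $v$ with $[v]=z$.
For every equation $h$ of $\widehat{X}$, we have
\[
0=h(v_{1})-h(v_{2})=dh_{v}(v_{1}-v_{2})+o(|v_{1}-v_{2}|).
\]
So the limit lies in $T_{z}X$.

Suppose that $\sigma>0$.
Then $\varphi$ maps some component $G$ of $F'$ onto a hypersurface $B\subset \Theta(X)$.
This is impossible under (i).

Under (ii), we have $X\not\subset B$.
Let $x,y\in X$ be general.
The line $\langle x,y\rangle$ meets $B$ at a point $p$ different from $x$ and $y$.
The fiber $\varphi^{-1}(p)$ contains a point over $(x,y)$ and a point over $(y,x)$.
Near each of them, $\varphi$ is the projectivization of the difference map $\widehat{X}\times\widehat{X}\to V$.
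The differential of this map is the difference map $\widehat{T_{x}X}\oplus \widehat{T_{y}X}\to V$.
It depends only on $x$ and $y$, and it is bijective by generic smoothness.
Thus both points are isolated in $\varphi^{-1}(p)$.
The fiber also meets $G$, which contains neither of them, so it has at least three connected components.

On the other hand, the Stein factorization of $\varphi$ is a finite cover of degree $2\delta=2$ of the normal variety $\P^{2n+1}$.
So every fiber of $\varphi$ has at most two connected components, a contradiction.
\end{proof}

\section{Multiplicities along the diagonal}
The goal of this section is the following lower bound, which we will compare with Lemma \ref{l3}.

\begin{prop}\label{p1}
Let $t$ be a positive integer with $\omega>(t(t+2))^{n}$.
Then
\[
(A_{1}+A_{2})\cdot \Sigma\geq t\omega.
\]
\end{prop}

\noindent
{\it Step} 1: We compare $\omega$ with the volume of $A$.

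\begin{lem}\label{l5}
We have $\omega\leq \vol(A)$.
\end{lem}
\begin{proof}
By the description of $F_{0}$, the integer $\omega$ counts the points $x\in X^{sm}$ for which $T_{x}X$ meets a general line.
Hence $\omega=\deg\gamma^{*}s_{n}$, where $s_{i}$ is the special Schubert class of codimension $i$ on $\mathbb{G}(n,2n+1)$.
By Pieri's formula, $s_{1}^{n}-s_{n}$ is a non-negative combination of Schubert classes.
Each of these has non-negative degree on $Y$ by Kleiman's transversality theorem.
So $\omega\leq (\gamma^{*}s_{1})^{n}$.

Let $\mathcal{P}$ be the bundle of first order principal parts of $\O_{Y}(H)$.
Its determinant is $\O_{Y}(A)$.
The morphism $\gamma$ is defined by the linear system given by the image of
\[
\textstyle\bigwedge^{n+1}V^{*}\to H^{0}(Y,\det \mathcal{P}).
\]
Thus $A-\gamma^{*}s_{1}$ is the class of the fixed part of this system, and is effective.
Since $\gamma^{*}s_{1}$ is nef, we get $(\gamma^{*}s_{1})^{n}=\vol(\gamma^{*}s_{1})\leq \vol(A)$.
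\end{proof}

\noindent
{\it Step} 2: We count the conditions imposed by the diagonal $\Delta\subset Y\times Y$.
The number of sections is quadratic in $\vol(A)$, whereas the number of conditions is at most linear in it.

\begin{lem}\label{l6}
Let $t$ be a positive integer with $\vol(A)>(t(t+2))^{n}$.
For $j\gg 0$, some member of $|j(A_{1}+A_{2})|$ on $Y\times Y$ has multiplicity at least $tj$ along $\Delta$.
\end{lem}
\begin{proof}
A general linear projection gives a generically finite morphism $\pi\colon Y\to \P^{n}$.
The determinant of $\pi^{*}\Omega_{\P^{n}}\to \Omega_{Y}$ is a non-zero section of $\O_{Y}(A)$, so $A$ is effective.
The adjugate map is an injection $\Omega_{Y}\to \pi^{*}\Omega_{\P^{n}}\otimes\O_{Y}(A)$.
Contracting with $n$ generically independent vector fields on $\P^{n}$, we obtain a map
\[
\Omega_{Y}\to \O_{Y}(A)^{\oplus n}
\]
which is generically an isomorphism.
Hence $\Sym^{i}\Omega_{Y}$ embeds in a direct sum of $\binom{i+n-1}{n-1}$ copies of $\O_{Y}(iA)$.

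The sheaf $\O_{Y\times Y}/\mathcal{I}_{\Delta}^{tj}$ has a filtration with quotients $\Sym^{i}\Omega_{Y}$ for $0\leq i<tj$.
The number of conditions for a section of $j(A_{1}+A_{2})$ to vanish to order $tj$ along $\Delta$ is therefore at most
\[
\sum_{i<tj}\binom{i+n-1}{n-1}h^{0}((2j+i)A)\leq \binom{tj+n-1}{n}h^{0}((t+2)jA),
\]
where we used that $A$ is effective.
As $j\to\infty$, the right-hand side is asymptotic to
\[
(t(t+2))^{n}\vol(A)\,\frac{j^{2n}}{(n!)^{2}}.
\]
By the K\"unneth formula, the space of sections has dimension $h^{0}(jA)^{2}$, which is asymptotic to $\vol(A)^{2}j^{2n}/(n!)^{2}$.
This exceeds the number of conditions for $j\gg0$.
\end{proof}

\noindent
{\it Step} 3:

\begin{proof}[Proof of Proposition \ref{p1}]
By Lemma \ref{l5}, the hypothesis of Lemma \ref{l6} holds.
We pull back the resulting divisor to $U$.
Since $F_{0}$ maps into $\Delta$, the class $j(A_{1}+A_{2})-tjF_{0}$ is effective.
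Its degree on $\Sigma$ is non-negative, which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{t2}}
The following statement makes no assumption on the singularities.
It shows that, for fixed $n$ and $\delta$, the degree can be large only if the contribution $\sigma$ of the singular locus is large.

\begin{thm}\label{t3}
Let $X\subset \P^{2n+1}$ be a variety of dimension $n\geq 1$ and degree $d$ with $\delta=\delta(X)>0$, and let $\sigma$ be as in Section \ref{s3}.
Put
\[
M=\max\{(8\delta+4n+2)^{2n},\ 2\delta+\sigma\}.
\]
Then $d^{2}\leq 2M^{n+1}$.
\end{thm}
\begin{proof}
We claim that $\omega\leq M$.
Suppose not, and put $t=8\delta+4n+1$.
Then $\omega>(t+1)^{2n}>(t(t+2))^{n}$.
Moreover $\omega>2\delta+\sigma$, so $m<2\omega$ by (\ref{e2}).
Proposition \ref{p1} and Lemma \ref{l3} give
\[
t\omega\leq (A_{1}+A_{2})\cdot\Sigma\leq (4\delta+2n)m<(t-1)\omega,
\]
which is absurd.

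It follows from the claim and (\ref{e2}) that $m\leq 2M$.
By Lemma \ref{l2},
\[
d^{2}\leq \frac{(2M)^{n+1}}{(2\delta)^{n}}\leq 2M^{n+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{l4}, we have $\sigma=0$.
Theorem \ref{t3} then applies with $M=(8\delta+4n+2)^{2n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Subvarieties of $\P^{2n+1}$ of bounded degree form finitely many families, so we only have to verify the hypotheses of Theorem \ref{t2}.

In case (a), the singular locus has dimension at most $n-2$, and each tangent space has dimension at most $n+1$.
Hence (i) holds.

In case (b), we use the theorem of Musta\c t\u a \cite{M} that all jet schemes of a local complete intersection variety with rational singularities are irreducible.
The first jet scheme is the union of the Zariski tangent spaces, so this union is irreducible of dimension $2n$.
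Its part over $\Sing(X)$ thus has dimension at most $2n-1$, and (i) holds.

In case (c), the set $\Theta(X)$ is a finite union of proper linear subspaces.
Since $X$ is non-degenerate, (ii) holds.
\end{proof}

\section{The borderline case}
A second instance of Verra's construction shows that hypothesis (i) of Theorem \ref{t2} is optimal.

\begin{prop}\label{p2}
For every $n\geq 3$, there are OADP varieties $X\subset \P^{2n+1}$ of arbitrarily large degree with $\dim\Theta(X)=2n$.
\end{prop}
\begin{proof}
Put $s=n-1\geq 2$, and write $V=\C^{2s}\oplus \C^{4}$ and $\Lambda=\P(\C^{2s})$.
Let $C\subset \P(\C^{4})$ be the twisted cubic, given by a subbundle $\O(-3)\subset \C^{4}\otimes \O$ on $\P^{1}$.
For $e\geq 3$, choose a general linear map
\[
\mu\colon \C^{2s}\to H^{0}(\P^{1},\O(e))^{\oplus s}.
\]
It is injective, and the induced map $\C^{2s}\otimes\O\to \O(e)^{\oplus s}$ is surjective.
The kernel $\mathcal{K}$ of the latter has rank $s$ and degree $-se$.
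For general $t,t'\in \P^{1}$, we have $\mathcal{K}_{t}\oplus \mathcal{K}_{t'}=\C^{2s}$.

Let $X$ be the image of the natural morphism
\[
\rho\colon \P(\mathcal{K}\oplus \O(-3))\to \P(V).
\]
Over $X\setminus \Lambda$, the morphism $\rho$ is an isomorphism, because the projection from $\Lambda$ recovers the point of $C\cong\P^{1}$.
Its fiber over $[u]\in \Lambda$ is the zero scheme $D_{u}\subset \P^{1}$ of $\mu(u)$.
So $\rho$ is finite and birational onto $X$, which has dimension $n$ and degree $se+3$.

Let $(u,q)\in V$ be general.
Up to order, there is a unique decomposition $q=z+z'$ with $z,z'\in \widehat{C}$.
If $t,t'\in\P^{1}$ are the corresponding points, there is a unique decomposition $u=v+v'$ with $v\in \mathcal{K}_{t}$ and $v'\in \mathcal{K}_{t'}$.
Thus $\delta(X)=1$.

For $1\leq k\leq 4$, the sections of $\O(e)^{\oplus s}$ which vanish on some subscheme of length $k$ form a cone of codimension at least $k(s-1)$.
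As $\mu$ is general, the set $\Lambda_{k}$ of points $[u]\in\Lambda$ for which $D_{u}$ has length at least $k$ is empty or satisfies
\[
\dim \Lambda_{k}\leq 2s-1-k(s-1).
\]
In particular, $\Lambda_{4}$ is empty.

Suppose that $D_{u}$ has length $k\in\{1,2,3\}$.
Choose an affine coordinate $t$ on $\P^{1}$ which is finite on $D_{u}$.
Suitable affine coordinates centered at $[u]$ pull back to
\[
w_{1},\ldots,w_{2s-1},\ \lambda,\ \lambda t,\ \lambda t^{2},\ \lambda t^{3},
\]
where the $w_{i}$ come from $\Lambda$, and $\lambda$ is the coordinate of the summand $\O(-3)$.
Let $B$ be the completion of $\rho_{*}\O$ at $[u]$.
Let $R\subset B$ be the image of the power series ring in the $2s-1+k$ elements
\[
w_{1},\ldots,w_{2s-1},\ \lambda,\ \ldots,\ \lambda t^{k-1}.
\]
The quotient of $B$ by the ideal generated by these elements is the coordinate ring of $D_{u}$, which is spanned by $1,\ldots,t^{k-1}$.
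By Nakayama's lemma for complete rings, $B=\sum_{i<k}Rt^{i}$.
Hence $\lambda B\subset R$.
So $R$ contains all the affine coordinates, and it is the completed local ring of $X$ at $[u]$.

If $k=1$, then $R=B$ and $X$ is smooth at $[u]$.
For $k=2,3$, the tangent space at $[u]$ has dimension at most $2s-1+k$.
The tangent spaces at all such points sweep out a set of dimension at most
\[
\bigl(2s-1-k(s-1)\bigr)+(2s-1+k)=2n-(k-2)(s-2)\leq 2n.
\]
Thus $\dim\Theta(X)\leq 2n$.
Equality holds for large $e$ by Theorem \ref{t2}.
\end{proof}

\end{document}
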